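# Exact synchronization boundary and stable hysteresis in a higher-order Kuramoto model with Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that Lévy noise destroys synchronization in the Kuramoto model with pairwise and triadic coupling. Its boundary has been known only numerically or from moment closures, which are inexact unless the noise is Cauchy. We determine the boundary exactly in the mean-field limit, for Lorentzian frequencies, all nonnegative couplings and every stability index $1\le\alpha\le2$. In a stationary state the second order parameter solves a quadratic equation, which gives the critical scale parameter $\sigma_c(\alpha)$ and the hysteresis window in closed form. Above $\sigma_c$, every initial state converges exponentially to incoherence. Below $\sigma_c$, the upper synchronized branch is nonlinearly stable all the way to the threshold, and the lower branch is linearly unstable. The stability proof represents the Fourier hierarchy by a Markov chain, which makes its response functions positive. The thresholds depend on the noise only through $\sigma^\alpha$, so the reported weakening of synchronization at smaller $\alpha$ reverses when $\sigma>1$.

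---

Higher-order interactions can make the onset of synchronization abrupt and hysteretic. For noise-free oscillators with Lorentzian frequencies, Skardal and Arenas [1] described this through the Ott–Antonsen reduction [2]. That reduction remains exact under Cauchy noise [3], but fails for other stable noises, including Gaussian noise. Circular cumulants then provide approximations [4,5].

Recently, Zhao et al. [6] simulated 100 oscillators with triadic coupling and Lévy noise. They found that synchronization weakens as the stability index decreases and disappears beyond a critical scale parameter. For Gaussian noise, Singh et al. [7] derived forward and backward thresholds from the Ott–Antonsen closure, which they treated as an approximation. Suman and Jalan [8] studied escape near the fold with one- and two-cumulant closures. Rigorous stability results for synchronized states include pairwise coupling with Gaussian noise and zero or weak disorder [9,10], and pairwise coupling without noise [11].

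However, a closure does not establish the true position of the fold. Nor can it exclude persistent coherence beyond the fold, or an earlier instability caused by the discarded harmonics.

In this work, we settle these three questions without a closure. We show that the zero-lag thresholds of Ref. [7] are exact and extend to Lévy noise. The quantity that obeys the closed equation is the second order parameter, which in general differs from the square of the first. We then prove global loss of synchronization on one side of the boundary and stability of synchronization on the other.

## Results

## Model overview

We consider the model of Ref. [6],

$$
d\theta_i=\Big[\omega_i+\frac{K_1}{N}\sum_j\sin(\theta_j-\theta_i)+\frac{K_2}{N^2}\sum_{j,k}\sin(2\theta_j-\theta_k-\theta_i)\Big]dt+\sigma\,dL_i. \tag{1}
$$

The $L_i$ are independent symmetric stable processes with $\mathbb E e^{inL_i(t)}=e^{-t|n|^\alpha}$. (A noise common to all oscillators would leave the coherence unchanged.) The frequencies have a centered Lorentzian law $\nu$ of half-width $\Delta\ge0$. Throughout,

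$$
K_1,K_2\ge0,\qquad 1\le\alpha\le2,\qquad D=\sigma^\alpha>0,\qquad \gamma=\Delta+D .
$$

The limit $N\to\infty$ is the McKean–Vlasov equation

$$
d\theta=[\omega+\operatorname{Im}(He^{-i\theta})]dt+\sigma\,dL,\qquad H=K_1Z_1+K_2Z_2\bar Z_1,\qquad Z_n=\mathbb Ee^{in\theta}, \tag{2}
$$

which is well posed because its coefficients are Lipschitz. The moments $a_n(\omega,t)=\mathbb E[e^{in\theta}\mid\omega]$ satisfy $a_0=1$ and

$$
\dot a_n=(in\omega-Dn^\alpha)a_n+\frac n2\,(Ha_{n-1}-\bar Ha_{n+1}). \tag{3}
$$

We measure distances by

$$
\|y\|^2=\sum_{n\ge1}\frac{|y_n|^2}{n},\qquad \operatorname{dist}(a,a')=\int\|a(\omega)-a'(\omega)\|\,\nu(d\omega).
$$

A stationary state is *asymptotically stable* if sufficiently small perturbations remain small and converge exponentially to a rotated copy of it. Perturbations need not be continuous or analytic in $\omega$. The incoherent state is $a_n=0$ for $n\ge1$.

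## Stationary states

Define

$$
\Phi(q)=(K_1+K_2q)(1-q),\qquad 
\gamma_c=\tfrac12\max_{[0,1]}\Phi=\begin{cases}K_1/2,&K_2\le K_1,\\[2pt] (K_1+K_2)^2/(8K_2),&K_2>K_1.\end{cases} \tag{4}
$$

**Theorem 1.** *Up to rotation, the stationary states of (2) other than incoherence correspond one-to-one to the roots $q\in(0,1)$ of*

$$
(K_1+K_2q)(1-q)=2(\Delta+\sigma^\alpha). \tag{5}
$$

*In such a state $|Z_2|=q$, and $r=|Z_1|$ satisfies*

$$
\frac{r(2r-1)}{2-r}\le q\le r^2 .
$$

*The equality $q=r^2$ holds only for $\alpha=1$.*

For $\gamma<\gamma_c$ there is exactly one root $q_+$ with $\Phi'(q_+)<0$, which we call the upper branch. A lower branch $q_-$, with $\Phi'(q_-)>0$, exists exactly when $K_1/2<\gamma<\gamma_c$.

## Synchronization transitions under fixed coupling parameters

**Theorem 2.** *If $\gamma>\gamma_c$, every solution of (2) converges exponentially to incoherence, whatever its initial law.*

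**Theorem 3.**

1. *If $\gamma<\gamma_c$, the upper branch is asymptotically stable.*
2. *The linearization at the lower branch has a positive real eigenvalue.*
3. *Incoherence is asymptotically stable if $K_1<2\gamma$ and unstable if $K_1>2\gamma$.*

Therefore, when $\gamma_c>\Delta$, the synchronization boundary is

$$
\boxed{\ \sigma_c(\alpha)=(\gamma_c-\Delta)^{1/\alpha}\ } \tag{6}
$$

When $\gamma_c\le\Delta$, any positive noise leads to incoherence.

Ref. [6] uses $K_1=0.8$, $K_2=8$ and $\Delta=1$. Equation (6) then gives $\sigma_c=0.21^{1/\alpha}$:

| $\alpha$ | 1.2 | 1.4 | 1.6 | 1.8 | 2 |
|---|---|---|---|---|---|
| $\sigma_c$ | 0.272 | 0.328 | 0.377 | 0.420 | 0.458 |

The estimates reported there are about $0.25$, $0.4$ and $0.5$ for $\alpha=1.2$, $1.8$ and $2$. The points $(\alpha,\sigma)=(1.6,0.3)$, $(1.4,0.33)$ and $(1.4,0.4)$ are classified there as coherent, transitional and incoherent. They lie below, almost on, and above our curve, respectively.

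The direction of the dependence on $\alpha$ is not universal. The threshold increases with $\alpha$ if $\gamma_c-\Delta<1$ and decreases if $\gamma_c-\Delta>1$. For example, raising $K_2$ to $16$ gives $\sigma_c=1.205^{1/\alpha}$, so heavier tails then permit a larger scale parameter.

## Modulation of synchronization by coupling parameters

Fix the noise and vary $K_1\ge0$. If $K_2\le2\gamma$, the upper branch emerges continuously at $K_1=2\gamma$. If $K_2>2\gamma$, Theorem 3 gives bistability throughout

$$
\sqrt{8\gamma K_2}-K_2<K_1<2\gamma . \tag{7}
$$

The tricritical point is thus $K_1=K_2=2\gamma$. When $2\gamma<K_2\le8\gamma$, the upper branch ends at the left endpoint of (7), with $q=1-\sqrt{2\gamma/K_2}>0$. In this range the transition is discontinuous for every $\alpha$.

For $K_2=8$, $\Delta=1$ and $\sigma=0.5$, the window (7) is $(0.944,\,2.5)$ at $\alpha=2$ and $(1.226,\,2.660)$ at $\alpha=1.6$. This quantifies the shift toward stronger coupling observed in Ref. [6].

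## Discussion

The thresholds involve only the damping rate $\gamma$ of the first harmonic. At fixed $D$, the tail of the noise changes $r$ and the higher harmonics, but changes neither $q$ nor the phase diagram. Theorem 2 also shows that recurrent spikes above $\sigma_c$, such as those reported at $(\alpha,\sigma)=(1.4,0.4)$, are absent from the mean-field dynamics. They are finite-size effects.

Our results have several limitations. They concern $N\to\infty$, Lorentzian frequencies, symmetric noise and nonnegative couplings, and they do not give finite-$N$ spike statistics. We do not treat the dynamics exactly at $\sigma_c$. Below $\sigma_c$ we classify all stationary states, but do not exclude additional time-dependent attractors.

## Conclusion

The curve (6) separates global convergence to incoherence from the existence of stable synchronization. It is exact for Cauchy noise, Gaussian noise and every stable noise between them. The same analysis gives the hysteresis window and shows that the upper branch undergoes no instability before it ends.

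## Methods

### Energy estimate and frequency reduction

Put $\gamma_n=\Delta+Dn^{\alpha-1}$, so that $\gamma_1=\gamma$. We will use the reduced hierarchy

$$
\dot z_n=\frac n2\,(Hz_{n-1}-\bar Hz_{n+1})-n\gamma_nz_n,\qquad z_0=1. \tag{8}
$$

The energy below is adapted from Dietert [12], and the analytic continuation follows Ref. [2]. Comparing a general solution with one that is analytic in $\omega$ follows the idea of Ref. [13].

**Lemma 1.** *Prescribe a bounded, piecewise continuous field $H(t)$.*

*(i) Let $y$ be a bounded solution of (3) with constant $y_0\in\{0,1\}$. If $\|y(0)\|<\infty$, then*

$$
\frac d{dt}\|y\|^2=\operatorname{Re}(Hy_0\bar y_1)-2D\sum_{n\ge1}n^{\alpha-1}|y_n|^2 . \tag{9}
$$

*In all cases $\|y(1)\|\le C$, uniformly in $\omega$. Differences of solutions therefore contract at rate $D$. The same holds for (8), with $\gamma_n$ in place of $Dn^{\alpha-1}$.*

*(ii) Suppose the initial phase is independent of $\omega$, or the initial state is stationary for some constant field. Then $z=\int a\,d\nu$ solves (8).*

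*Proof.* (i) Sum the equations for $|y_n|^2/n$ over $n\le m$. The coupling telescopes, leaving the bounded boundary term $-\operatorname{Re}(Hy_m\bar y_{m+1})$. Since $\alpha\ge1$,

$$
2D\int_0^t\sum_{n\le m}|y_n|^2\le\sum_{n\le m}\frac{|y_n(0)|^2}{n}+Ct .
$$

If the initial energy is finite, $\sum|y_n|^2$ is integrable in time. The integral of the boundary term then tends to zero, which gives (9).

For arbitrary data, the right side at $t=1$ is $O(1+\log m)$. Multiplying by $1/(m(m+1))$ and summing gives $\int_0^1\|y\|^2\le C$. Now apply (9) from a time at which $\|y\|^2\le C$.

In particular, a constant field has a unique bounded stationary solution $a^*$. It attracts all solutions and satisfies

$$
2D\sum_{n\ge1}|a_n^*|^2\le|H| . \tag{10}
$$

(ii) The case $\Delta=0$ is immediate. Otherwise, for each noise path, $\zeta=e^{i(\theta-\sigma L)}$ solves

$$
\dot\zeta=i\omega\zeta+\tfrac12\big(He^{-i\sigma L}-\bar He^{i\sigma L}\zeta^2\big).
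$$

This equation preserves the closed unit disk when $\operatorname{Im}\omega\ge0$. For initial data independent of $\omega$, each $a_n$ therefore extends to a bounded analytic function on the upper half-plane, still solving (3). Poisson's formula gives $z_n=a_n(i\Delta)$, and hence (8).

For stationary initial data, start from the uniform law at time $-T$, apply the constant field until time $0$, and let $T\to\infty$ using (i). ∎

### Response to a constant field

For constant $H>0$, the stationary solution $z=z(H)$ of (8) satisfies

$$
2\gamma_nz_n=H(z_{n-1}-z_{n+1}). \tag{11}
$$

Write $r=z_1$, $q=z_2$ and $\rho_n=z_n/z_{n-1}$. The first equation is

$$
H(1-q)=2\gamma r. \tag{12}
$$

**Lemma 2.** *We have $1>\rho_1\ge\rho_2\ge\dots>0$, with $\rho_1=\rho_2$ only for $\alpha=1$. The map $H\mapsto q$ is a smooth bijection from $(0,\infty)$ to $(0,1)$, with $q'(H)>0$.*

*Proof.* Let $d_n=2\gamma_n/H$. The continued fraction $\rho_n=1/(d_n+\rho_{n+1})$ converges, because $d_n\ge d_1>0$. Its products give a positive solution of (11) with $z_{n+1}<z_{n-1}$. This solution is bounded, so it equals $z$ by Lemma 1.

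The differences $\delta_n=\rho_n-\rho_{n+1}$ satisfy

$$
\delta_n=\rho_n\rho_{n+1}\,(d_{n+1}-d_n-\delta_{n+1}),\qquad \rho_n\rho_{n+1}<1 .
$$

The increments $d_{n+1}-d_n$ are nonnegative and nonincreasing, since $1\le\alpha\le2$. Replace $d_n$ by $d_{\min(n,m)}$, so that $\delta_m=0$. Backward induction gives $0\le\delta_n\le d_{n+1}-d_n$, and this persists as $m\to\infty$.

For $\alpha=1$ all $\delta_n$ vanish. For $\alpha>1$ the recursion gives $\delta_2<d_2-d_1$, and hence $\delta_1>0$. Also $r<1$, because the $z_n$ are square-summable Fourier coefficients of a probability law.

On $\ell^2$, let $\Gamma=\operatorname{diag}(\gamma_n)$ and $(Sy)_n=(y_{n-1}-y_{n+1})/2$, with $y_0=0$. The operator $T=\Gamma^{-1/2}S\Gamma^{-1/2}$ is bounded and skew-adjoint. With $\mathbf e$ the first unit vector, (11) reads $(\Gamma-HS)z=H\mathbf e/2$. Thus $z$ is smooth in $H$, and by (12)

$$
1-q=\langle\mathbf e,(1+H^2T^*T)^{-1}\mathbf e\rangle .
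$$

Since $T\mathbf e\neq0$, this decreases from $1$ with negative derivative. It tends to zero because $1-q\le2\gamma/H$. ∎

### Markov representation and positivity

Let $X$ be the space with norm $\|\cdot\|$, and let $V$ have norm $\|y\|_V^2=\sum\gamma_n|y_n|^2$. The embedding $V\subset X$ is compact. Define

$$
(My)_n=\frac{nH}2(y_{n-1}-y_{n+1})-n\gamma_ny_n,\qquad y_0=0 .
$$

Its form is bounded on $V$, and $\operatorname{Re}\langle My,y\rangle_X=-\|y\|_V^2$. Hence $M$ has compact resolvent and generates an exponentially decaying analytic semigroup.

The sequences

$$
f_n=\tfrac n2(z_{n-1}-z_{n+1}),\qquad F_n=\tfrac n2(z_{n-1}+z_{n+1}),\qquad o_n=nz_n
$$

decay exponentially by Lemma 2. From (11),

$$
M\,\partial_Hz=-f,\qquad Mo=-HF. \tag{13}
$$

We expand in the probability densities proportional to $\cos^{2k}(\theta/2)$, $k\ge0$. Their Fourier coefficients are

$$
\beta_n(k)=\frac{(k!)^2}{(k-n)!\,(k+n)!}\quad(0\le n\le k),\qquad \beta_n(k)=0\quad(n>k).
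$$

This is a version of the Beta-mixture expansions used for Wright–Fisher diffusions with selection [14].

**Lemma 3.** *There is a probability law $\pi$ on $\{0,1,\dots\}$ with $z_n=\sum_k\pi_k\beta_n(k)$. Moreover, for $t\ge0$, both $y=e^{tM}f$ and $y=e^{tM}F$ satisfy*

$$
y_n\ge0\ \ (n\ge1),\qquad \ell(y):=\tfrac{13}4y_1-\tfrac94y_2+y_3\ge0 .
$$

*Proof.* Comparing factorials gives, for $n\ge1$,

$$
\begin{aligned}
e_n(k):=\beta_n(k)-\beta_n(k-1)&=n^2\beta_n(k)/k^2\qquad(k\ge1),\\
\tfrac n2[\beta_{n-1}(k)-\beta_{n+1}(k)]&=(2k+1)\,e_n(k+1),\\
\tfrac n2[\beta_{n-1}(k)+\beta_{n+1}(k)]&=n\Big[\tfrac{2k+1}{k+1}\beta_n(k+1)-\beta_n(k)\Big].
\end{aligned} \tag{14}
$$

*The chain.* By the first identity, multiplication by $-n^2$ acts on the $\beta(k)$ as a death chain with rates $k^2$. The function $x\mapsto\Delta x^{1/2}+Dx^{\alpha/2}$ is the Laplace exponent of a subordinator. Multiplication by $-n\gamma_n$ therefore acts as the generator $R$ of the time-changed death chain, which jumps only downward. By the second identity, the field adds births at rate $H(2k+1)$.

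The combined chain $k_t$ is dominated by a linear birth process, so it does not explode. By Dynkin's formula, $\mathbb E\beta_n(k_t)$ solves (8), and by Lemma 1 it converges to $z_n$. Let $\pi$ be a limit point of the laws of $k_t$ on $\{0,1,\dots,\infty\}$, with $\beta_n(\infty)=1$. Since $z_n\to0$, there is no mass at infinity.

*An invariant cone.* Let $\mathcal K\subset X$ be the closed convex cone generated by the $e(k)$. From (14),

$$
Me(k)=H(2k+1)e(k+1)-H(2k-1)e(k)+\sum_{1\le j\le k}R_{kj}\frac{j^2}{k^2}\,e(j).
$$

This matrix has nonnegative off-diagonal entries, linear birth rates, and row sums at most $2H$. After subtracting $2H$ from the diagonal, it generates a killed nonexplosive chain.

Dynkin's formula now gives a bounded solution of $\dot y=My$ of the form $\sum_jp_t(k,j)e(j)$, with $p_t\ge0$. By Lemma 1, it equals $e^{tM}e(k)$. Thus $e^{tM}$ preserves $\mathcal K$. Here and below, series of nonnegative sequences converge in $X$ by dominated convergence.

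*The vectors $f$ and $F$.* By (14), $f=\sum_k\pi_k(2k+1)e(k+1)\in\mathcal K$.

For $F$, put $c_k=4^{-k}\binom{2k}k$ and $c_{-1}=0$. The number $c_k\beta_n(k)$ is the probability that a simple random walk is at $2n$ at time $2k$. Its first visit to $2n$ occurs at time $2j$ with probability $(n/j)c_j\beta_n(j)$ [15, Ch. III]. Decomposing at that visit gives

$$
n\,c_k\beta_n(k)=\sum_{j=1}^k j\,c_jc_{k-j}\,e_n(j).
$$

Since $(2k+1)/(k+1)=2c_{k+1}/c_k$, the third identity in (14) yields

$$
F=\sum_{k\ge0}\frac{\pi_k}{c_k}\sum_{j=1}^{k+1}j\,c_j\,(2c_{k+1-j}-c_{k-j})\,e(j).
$$

All coefficients are nonnegative, because $2c_{i+1}\ge c_i$. Hence $F\in\mathcal K$.

*The inequalities.* Each $e(k)$ has nonnegative coordinates, proportional to

$$
\Big(1,\ \frac{4(k-1)}{k+2},\ \frac{9(k-1)(k-2)}{(k+2)(k+3)},\ \dots\Big).
$$

On this vector, $\ell$ equals

$$
\frac{13k^2-115k+258}{4(k+2)(k+3)},
$$

which is positive because the numerator has discriminant $-191$. ∎

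### Proof of Theorem 1

A stationary state has a constant field. If $H=0$, it is incoherent by Lemma 1. Otherwise, rotate so that $H>0$. Then $Z=z(H)$, and by (12) the consistency condition $H=r(K_1+K_2q)$ is equivalent to (5). By Lemma 2, each root in $(0,1)$ determines exactly one $H$.

Next, $q=\rho_1\rho_2\le r^2$, with equality only for $\alpha=1$. Finally, $\beta_2=\beta_1(2\beta_1-1)/(2-\beta_1)$ is a convex function of $\beta_1\in[0,1]$. Lemma 3 and Jensen's inequality give the lower bound on $q$. ∎

### Proof of Theorem 2

Let $a$ solve (2), with field $H(t)$. Solve (3) with this same field and uniform initial phases, and let $z(t)$ be the frequency average. By Lemma 1, $z$ solves (8), and

$$
H=K_1z_1+K_2z_2\bar z_1+\varepsilon(t),\qquad |\varepsilon|\le Ce^{-Dt}.
$$

Put $\xi=z_2\bar z_1/z_1$, or $\xi=z_2$ if $z_1=0$. Then $|\xi|=|z_2|\le1$. Equations (8) and (9) give

$$
\begin{aligned}
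\frac d{dt}|z_1|^2&=|z_1|^2\big[K_1-2\gamma+(K_2-K_1)\operatorname{Re}\xi-K_2|\xi|^2\big]+O(|\varepsilon|),\\
\frac d{dt}\|z\|^2&=|z_1|^2\big[K_1-2\gamma+K_2\operatorname{Re}\xi\big]-2\sum_{n\ge2}\gamma_n|z_n|^2+O(|\varepsilon|).
\end{aligned} \tag{15}
$$

If $K_2\ge K_1$, the first bracket is at most $\Phi(|\xi|)-2\gamma\le2(\gamma_c-\gamma)<0$.

If $K_2<K_1$, then $K_1<2\gamma$. The terms in $\operatorname{Re}\xi$ cancel in the derivative of $W=(K_1-K_2)\|z\|^2+K_2|z_1|^2$, leaving

$$
\dot W=-\big[K_1(2\gamma-K_1)+K_2^2|\xi|^2\big]|z_1|^2-2(K_1-K_2)\sum_{n\ge2}\gamma_n|z_n|^2+O(|\varepsilon|)\le-cW+C|\varepsilon|
$$

for some $c>0$.

In both cases $z_1$, and hence $H$, decays exponentially. For $t\ge1$, Lemma 1 gives $\frac d{dt}\|a\|^2\le|H|-2D\|a\|^2$, with $\|a(1)\|$ bounded uniformly in $\omega$. ∎

### Amplitude perturbations

Fix a synchronized stationary state with $H>0$, and write a perturbation of (8) as $y+iw$ with $y,w$ real. The linearization splits into

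$$
\dot y=My+h(y)f,\qquad \dot w=Mw+g(w)F,
$$

where

$$
h(y)=(K_1+K_2q)y_1+K_2ry_2,\qquad g(w)=(K_1-K_2q)w_1+K_2rw_2 .
$$

A number $\lambda$ with $\operatorname{Re}\lambda\ge0$ is an eigenvalue of the first block exactly when

$$
\int_0^\infty e^{-\lambda t}\,h(e^{tM}f)\,dt=1 .
$$

The kernel $h(e^{tM}f)$ is nonnegative by Lemma 3. By (12) and (13), its integral is

$$
h(\partial_Hz)=\frac d{dH}\,\frac{H\Phi(q(H))}{2\gamma}=1+\frac{H\Phi'(q)\,q'(H)}{2\gamma}.
$$

On the upper branch this is less than $1$, so there is no such eigenvalue. On the lower branch it exceeds $1$. The Laplace transform decreases to zero along the positive axis, so it equals $1$ at some $\lambda>0$. This proves Theorem 3(2).

### Phase perturbations

Consider the upper branch. Since $g(o)=H$, the rotation vector $o$ is a zero mode of the second block. We show that, modulo $o$, this block has no eigenvalue with $\operatorname{Re}\lambda\ge0$.

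Set $x(\lambda)=(\lambda-M)^{-1}o$. By (13),

$$
o-\lambda x(\lambda)=H\int_0^\infty e^{-\lambda t}e^{tM}F\,dt. \tag{16}
$$

An eigenvector modulo $o$ satisfies $(\lambda-M)w-g(w)F=c\,o$ for some $c$. Equivalently,

$$
w=\frac{g(w)}H\,o+\Big(c-\frac{\lambda g(w)}H\Big)x(\lambda).
$$

Applying $g$ shows that $w$ is a multiple of $o$ unless $g(x(\lambda))=0$. It therefore suffices to exclude zeros of $g(x(\lambda))$.

**The case $K_1\ge K_2q$.** By (16),

$$
g(x(\lambda))=H\int_0^\infty\frac{1-e^{-\lambda t}}\lambda\,g(e^{tM}F)\,dt ,
$$

where the fraction equals $t$ at $\lambda=0$. The kernel $g(e^{tM}F)$ is nonnegative by Lemma 3 and has integral $1$. For $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$, we have $\operatorname{Re}(1-e^{-\lambda t})>0$ for almost every $t$. So there are no zeros. The same argument shows that $x_2(\lambda)\neq0$ for $\operatorname{Re}\lambda\ge0$, whatever the couplings.

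**The case $K_1<K_2q$.** Rescale time so that $H=1$, and put

$$
s=q/r,\qquad p=z_3/r,\qquad \eta_0=1-\frac{K_1}{K_2q}\in(0,1].
$$

Then $g(x)=K_2r\,(x_2-\eta_0sx_1)$. Consider the family

$$
G_\eta(\lambda)=x_2(\lambda)-\eta s\,x_1(\lambda),\qquad 0\le\eta\le\eta_0 .
$$

We have just seen that $G_0$ has no zeros in the closed right half-plane. As $|\lambda|\to\infty$ there, $\lambda G_\eta\to(2-\eta)q>0$ uniformly in $\eta$. By the argument principle, it suffices to exclude zeros on the imaginary axis for every $\eta\in[0,\eta_0]$.

Put $b=\gamma+\eta s/2$. By (12), $b=(1-q+\eta q)/(2r)$. We have

$$
p\le s^2<1,\qquad \gamma\ge u:=\frac{1-s^2}{1+2s},\qquad b\le\frac1{2r},\qquad b<s . \tag{17}
$$

The first bound follows from Lemma 2. For the second, Theorem 1 gives $1/r\ge(2+s)/(1+2s)$, while $\gamma=(1/r-s)/2$. The third uses $\eta\le1$. The fourth follows from $\Phi'(q)<0$, which reads $1-q<(2-\eta_0)q$.

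Suppose $G_\eta(\lambda)=0$. The first two rows of $(\lambda-M)x=o$ are

$$
(\lambda+\gamma)x_1+\tfrac12x_2=r,\qquad (\lambda+2\gamma_2)x_2-x_1+x_3=2q .
$$

Equation (11) gives $2\gamma_2s=1-p$. Hence

$$
x_1=\frac r{\lambda+b},\qquad x_2=\eta sx_1,\qquad x_3=(2-\eta)q+\big[1-\eta(1-p)+\eta sb\big]x_1 . \tag{18}
$$

*Excluding $\lambda=0$.* Multiply row $n$ of $-Mx=o$ by $(-1)^{n-1}z_n/n$, sum over $n$, and use (11). This gives

$$
x_1(0)=2\sum_{n\ge1}(-1)^{n-1}z_n^2<2r^2,
$$

since $z_n$ is strictly decreasing. But (17) and (18) give $x_1(0)=r/b\ge2r^2$, a contradiction.

*Excluding $\lambda=ib\mu$ with real $\mu\ne0$.* Define

$$
A=\tfrac{17}4-\tfrac94\eta s-\eta(1-p)+\eta sb,\qquad B=(2-\eta)sb>0,\qquad P=\tfrac{13}4-\tfrac92s+3p .
$$

Then $\ell(o)=rP$, and (18) gives

$$
Y:=\frac{\ell(\lambda x)}r=i\mu\Big(\frac A{1+i\mu}+B\Big).
$$

Since $\ell(e^{tM}F)\ge0$, equation (16) implies $|P-Y|\le P$. Thus $P\ge0$ and $|Y|^2\le2P\operatorname{Re}Y$. The latter inequality is

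$$
(A+B)^2+\mu^2B^2\le2AP .
$$

It forces $A>0$, and then $A+2B<2P$.

We show that the opposite inequality holds. By (17),

$$
\begin{aligned}
A+2B-2P&=-\tfrac94-\eta+(4-\eta)s\big(\tfrac94+b\big)-(6-\eta)p\\
&\ge E(\eta):=-\tfrac94-\eta+(4-\eta)s\big(\tfrac94+u+\tfrac{\eta s}2\big)-(6-\eta)s^2 .
\end{aligned}
$$

On $[0,1]$ we have $E'(\eta)\le-1-\frac94s+3s^2<0$. Also, (17) gives $\eta\le\eta_*:=\min\{1,\,2-2u/s\}$. It remains to check $E(\eta_*)>0$.

- If $4s^2+s\ge2$, then $\eta_*=1$ and $s>0.58$. In this case
$$
4(1+2s)E(1)=(1-s)(40s^2-13)>0 .
$$
- If $4s^2+s<2$, then $\eta_*=2-2u/s$ and $s<3/5$. In this case
$$
4s(1+2s)E(\eta_*)=8+s-24s^2+10s^3-16s^4\ \ge\ 8+s-24s^2+\tfrac25s^3 .
$$
The last polynomial is concave on $[0,3/5]$, with endpoint values $8$ and $0.0464$. It is therefore positive.

This contradiction excludes all imaginary zeros. The upper branch thus has no eigenvalue with $\operatorname{Re}\lambda\ge0$, apart from rotation.

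### Nonlinear stability

Let $a^*$ be the upper branch, with average $z^*$ and field $H^*$. Let $a$ solve (2), with $\operatorname{dist}(a(0),a^*)=\delta$ small. Solve (3) with the same field $H(t)$ and initial state $a^*$, and call the average $z(t)$. By Lemma 1, $z$ solves (8), with $z(0)=z^*$ and

$$
H=K_1z_1+K_2z_2\bar z_1+\varepsilon,\qquad |\varepsilon|\le C\delta e^{-Dt}.
$$

Write $z_n=e^{in\varphi}(z_n^*+v_n)$ with $\operatorname{Im}v_1=0$. While $\|v\|$ is small, the imaginary part of the first equation gives $\dot\varphi$ as a linear function of $v_1,v_2$, plus $O(\|v\|^2+|\varepsilon|)$. Therefore

$$
\dot v=\mathcal Lv+\mathcal R,\qquad v(0)=0,
$$

where $\mathcal L$ is the linearization modulo rotation.

The remainder consists of the sequences $nv_{n-1}$, $nv_n$, $nv_{n+1}$ with coefficients $O(\|v\|+|\varepsilon|)$, and of $f$, $F$, $o$ with coefficients $O(\|v\|^2+|\varepsilon|)$. The dual norm is $\|y\|_{V'}^2=\sum|y_n|^2/(n^2\gamma_n)$. Since $\gamma_n\ge\gamma$,

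$$
\|\mathcal R\|_{V'}\le C(\|v\|+|\varepsilon|)\|v\|_V+C|\varepsilon| .
$$

The operator $\mathcal L$ has a bounded form on $V\cap\{\operatorname{Im}v_1=0\}$, which is coercive after a shift. It therefore has compact resolvent and generates an analytic semigroup. The preceding two subsections give $\|e^{t\mathcal L}\|\le Ce^{-2ct}$ for some $0<c<D$. Consequently, uniformly in $T$,

$$
\Lambda(T):=\sup_{t\le T}e^{ct}\|v\|+\|e^{ct}v\|_{L^2(0,T;V)}\le C\|e^{ct}\mathcal R\|_{L^2(0,T;V')} .
$$

To obtain this estimate, first solve $\dot v^1=(\mathcal L-m)v^1+\mathcal R$, with $m$ large, by the energy inequality. The difference $v-v^1$ has forcing $mv^1\in X$, and is bounded by Duhamel's formula and the energy inequality.

It follows that $\Lambda\le C(\Lambda^2+\delta\Lambda+\delta)$. By continuity, $\Lambda(T)\le C\delta$ for all $T$ when $\delta$ is small. Hence $\varphi$ converges to some $\varphi_\infty=O(\delta)$, and

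$$
|H(t)-H^*e^{i\varphi_\infty}|\le C\delta e^{-ct}.
$$

Finally, put $y_n=a_n-e^{in\varphi_\infty}a_n^*$. The computation giving (9), together with (10) and Young's inequality, yields

$$
\frac d{dt}\|y\|^2\le-D\|y\|^2+C\,|H-H^*e^{i\varphi_\infty}|^2
$$

uniformly in $\omega$. Since $|1-e^{in\varphi}|^2\le2n|\varphi|$, equation (10) also gives $\int\|y(0)\|\,d\nu\le C\sqrt\delta$. Integrating over $\omega$ proves Theorem 3(1).

For Theorem 3(3), use (15), where now $z(0)=0$ and $|\varepsilon|\le C\delta e^{-Dt}$. If $K_1<2\gamma$, its second line gives $\frac d{dt}\|z\|^2\le-c\|z\|^2+C|\varepsilon|$ while $\|z\|$ is small. Thus $H$ remains small and decays exponentially, and (9) gives the same for $a$.

If $K_1>2\gamma$, take instead an arbitrarily small perturbation independent of $\omega$, with $Z_1\ne0$. Then (15) holds with $z=Z$ and $\varepsilon=0$. Its first line makes $|Z_1|$ grow exponentially for as long as $|Z_2|$ stays small, so the solution leaves a fixed neighborhood of incoherence. ∎

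## Data availability

No simulations were performed. Numerical values are evaluations of the formulas above or are quoted from Ref. [6].

## References

1. Skardal, P. S. & Arenas, A. Higher order interactions in complex networks of phase oscillators promote abrupt synchronization switching. *Commun. Phys.* **3**, 218 (2020).
2. Ott, E. & Antonsen, T. M. Low dimensional behavior of large systems of globally coupled oscillators. *Chaos* **18**, 037113 (2008).
3. Tönjes, R. & Pikovsky, A. Low-dimensional description for ensembles of identical phase oscillators subject to Cauchy noise. *Phys. Rev. E* **102**, 052315 (2020).
4. Tyulkina, I. V., Goldobin, D. S., Klimenko, L. S. & Pikovsky, A. Dynamics of noisy oscillator populations beyond the Ott–Antonsen ansatz. *Phys. Rev. Lett.* **120**, 264101 (2018).
5. Dolmatova, A. V., Tyulkina, I. V. & Goldobin, D. S. Circular cumulant reductions for macroscopic dynamics of oscillator populations with non-Gaussian noise. *Chaos* **33**, 113102 (2023).
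6. Zhao, D., Kurths, J., Marwan, N. & Xu, Y. Synchronization transitions and spike dynamics in a higher-order Kuramoto model with Lévy noise. arXiv:2509.24554 (2025); *Commun. Phys.*, doi:10.1038/s42005-026-02560-4 (2026).
7. Singh, A. A., Kori, H. & Meena, C. Synchronization in networks of heterogeneous Kuramoto–Sakaguchi oscillators with higher-order interactions. arXiv:2512.10593 (2025).
8. Suman, A. & Jalan, S. Statistics of noise induced desynchronization. arXiv:2612.21711 (2026).
9. Bertini, L., Giacomin, G. & Pakdaman, K. Dynamical aspects of mean field plane rotators and the Kuramoto model. *J. Stat. Phys.* **138**, 270–290 (2010).
10. Giacomin, G., Luçon, E. & Poquet, C. Coherence stability and effect of random natural frequencies in populations of coupled oscillators. *J. Dyn. Differ. Equ.* **26**, 333–367 (2014).
11. Dietert, H., Fernandez, B. & Gérard-Varet, D. Landau damping to partially locked states in the Kuramoto model. *Commun. Pure Appl. Math.* **71**, 953–993 (2018).
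12. Dietert, H. Stability and bifurcation for the Kuramoto model. *J. Math. Pures Appl.* **105**, 451–489 (2016).
13. Dietert, H. & Fernandez, B. The mathematics of asymptotic stability in the Kuramoto model. *Proc. R. Soc. A* **474**, 20180467 (2018).
14. Barbour, A. D., Ethier, S. N. & Griffiths, R. C. A transition function expansion for a diffusion model with selection. *Ann. Appl. Probab.* **10**, 123–162 (2000).
15. Feller, W. *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd edn (Wiley, 1968).
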